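\documentclass[11pt,reqno]{amsproc}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\de{\partial}
\newcommand\TT{\mathbb{T}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\Ulin{U^{\rm lin}}
\newcommand\tU{\widetilde{U}}
\newcommand\tV{\widetilde{V}}
\newcommand\tZ{\widetilde{Z}}
\newcommand\oU{\overline{U}}
\newcommand\oV{\overline{V}}
\newcommand\oZ{\overline{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
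\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the stability of rotating Couette flow]{A short proof of the stability of viscous three-dimensional rotating Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76D05, 76E07, 76U60}

\begin{abstract}
We give a short proof of the theorem of Coti Zelati, Del Zotto and Widmayer on the nonlinear stability of Couette flow in the $3d$ Navier-Stokes equations with Coriolis force, including enhanced dissipation, inviscid damping and dispersive decay. We work with the velocity itself, and obtain the solution from one bilinear estimate and the contraction principle. The argument handles perturbations of size $\nu^{5/6}$ for every positive Bradshaw-Richardson number, and so covers both regimes of their theorem at once.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
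\tableofcontents

\section{Introduction}

An incompressible fluid of viscosity $\nu>0$ in $\TT\times\RR\times\TT$, rotating about the axis $\vec e_3$ at speed $\beta$, is governed by the Navier-Stokes-Coriolis system
\[
 \de_tv+v\cdot\nabla v+\beta\vec e_3\times v-\nu\Delta v+\nabla q=0,\qquad \nabla\cdot v=0.
\]
The Couette flow $(y,0,0)$ is a steady state, and $u=v-(y,0,0)$ solves
\begin{equation}\label{eq:pert}
 \de_tu+y\de_xu+u^2\vec e_1+\beta\vec e_3\times u-\nu\Delta u+\nabla p=-u\cdot\nabla u,\qquad\nabla\cdot u=0.
\end{equation}
Components are written as superscripts, and $\nabla p$ is the square-integrable gradient determined by incompressibility. Let $f_0$ be the average of a function $f$ in $x$, and $\overline f_0$ its average in $x$ and $z$. As in \cite{CZDZW25}, we split
\[
 f=\overline f_0+\widetilde f_0+f_{\neq},\qquad \widetilde f_0:=f_0-\overline f_0,\qquad f_{\neq}:=f-f_0,
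\]
into its double zero, simple zero and nonzero modes. We consider the linearly stable regime, in which the Bradshaw-Richardson number is positive:
\[
 B_\beta:=\beta(\beta-1)>0,\qquad \alpha:=\sqrt{B_\beta}.
\]
In the linearized problem the nonzero modes are then mixed by the shear, the simple zero modes are dispersive waves, and the double zero modes solve the heat equation. Sobolev norms are measured in the frame that moves with the shear, for which we write
\[
 U(t,x,y,z):=u(t,x+ty,y,z),\qquad \nabla_L:=(\de_x,\de_y^L,\de_z),\qquad \de_y^L:=\de_y-t\de_x,\qquad\Delta_L:=\nabla_L\cdot\nabla_L.
\]

The purpose of this note is to give a short proof of the following result, which contains the main theorem of Coti Zelati, Del Zotto and Widmayer \cite[Theorem 2]{CZDZW25}.

\begin{theorem}[Nonlinear stability]\label{thm:main}
Let $N\geq3$ and $b>0$. There are $c,C>0$, depending only on $N$ and $b$, with the following property. Suppose that $0<\nu<1$, that $B_\beta\geq b$, and that $u(0)$ is divergence-free with
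\begin{equation}\label{eq:data}
 \overline u_0(0)=0,\qquad \eps:=\norm{u(0)}_{H^{N+2}\cap W^{6,1}}\leq c\nu^{\frac56}.
\end{equation}
Then \eqref{eq:pert} has a unique solution $u\in C([0,\infty);H^N)$, and the following estimates hold for all $t>0$.
\begin{enumerate}
\item Energy inequality:
\begin{equation}\label{eq:main-energy}
 \norm{U}_{L^\infty_tH^{N+1}}+\nu^{\frac16}\norm{U_{\neq}}_{L^2_tH^{N+1}}+\nu^{\frac12}\norm{\nabla_LU}_{L^2_tH^{N+1}}\leq C\eps.
\end{equation}
\item Inviscid damping and enhanced dissipation:
\begin{equation}\label{eq:main-decay}
 \norm{u^1_{\neq}(t)}_{L^2}+\ang{t}\norm{u^2_{\neq}(t)}_{L^2}+\norm{u^3_{\neq}(t)}_{L^2}\leq C\e^{-\nu^{1/3}t}\eps.
\end{equation}
\item Dispersion:
\begin{equation}\label{eq:main-disp}
 \norm{\widetilde u_0(t)}_{W^{2,\infty}}\leq C\big((\alpha t)^{-\frac13}\e^{-\nu t}+\alpha^{-\frac13}\nu^{-\frac23}\eps\big)\eps.
\end{equation}
\end{enumerate}
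\end{theorem}

\begin{remark}
We compare this with the statement in \cite{CZDZW25}.
\begin{enumerate}
\item That theorem assumes $N>3$ and either $\eps\leq c_1\nu^{8/9}$, or $\eps\leq c_1\nu^{5/6}$ and $B_\beta>c_2\nu^{-1}$. Both cases fall under \eqref{eq:data}. Its conclusions have $H^N$ in \eqref{eq:main-energy} and the rate $\frac1{24}\nu^{1/3}$ in \eqref{eq:main-decay}.
\item The choice $b=\min\{B_\beta,0.1\}$ gives constants that are uniform for $B_\beta\geq0.1$. Both $c$ and $C$ degenerate as $B_\beta\searrow0$, as do the constants in the bootstrap of \cite[Theorem 3]{CZDZW25}.
\item In \cite{CZDZW25} the energy inequality is displayed with the letter $u$, but it is proved in the moving frame and has to be read there. Indeed, if $\de_tw+y\de_xw=\nu\Delta w$ and $w(0)=\eps\,\e^{-y^2}\cos x$, then $(0,0,w)$ solves \eqref{eq:pert}, and its $H^N$ norm in the fixed frame is of order $\eps\nu^{-N/3}$ at time $\nu^{-1/3}$.
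\end{enumerate}
\end{remark}

\subsubsection*{Context}
Without rotation, stability in Sobolev spaces was proved for perturbations of size $\nu^{3/2}$ by Bedrossian, Germain and Masmoudi \cite{BGM17}, and of size $\nu$ by Wei and Zhang \cite{WZ21}. With rotation, Huang, Sun and Xu \cite{HSX24} reached the size $\nu$. The improvement in \cite{CZDZW25} comes from dispersion, a mechanism that the same authors had exploited for stratified flow \cite{CZDZW24}. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ25} then obtained the exponent $\frac56$ for all $B_\beta>0$ by means of Strichartz estimates. They take $(1+\de_z)u(0)$ small in $H^5$, and their stability theorem needs neither $\overline u_0(0)=0$ nor an $L^1$ condition. The exponent in Theorem \ref{thm:main} is therefore not new. Our contribution is the proof.

\subsubsection*{Relation to earlier proofs}
Both \cite{CZDZW25} and \cite{LSWWZ25} describe the nonzero modes by second order unknowns $(Q,W)$, built from $\Delta_LU^2$ and a component of the vorticity. They weight these with a multiplier for the stretching term and with several ghost multipliers, and close a bootstrap by estimating the transport and pressure terms component by component. We instead keep the velocity as the only unknown, so that the pressure drops out of the energy identity and the nonlinearity stays in divergence form. We also take the supremum in time at each frequency separately, which makes ghost multipliers unnecessary. The nonlinear energy estimate then consists of three product estimates.

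Several ideas are borrowed. The quadratic form \eqref{eq:e} is $|\widehat Q|^2+|\widehat W|^2$ from \cite{CZDZW25}, rescaled to the level of the velocity. From that paper we also take the separate treatment of the double zero modes, and the use of inviscid damping in the product of two nonzero modes. The $t^{-1/3}$ dispersive decay, which we reprove, is from \cite{CZDZW24}. Control of the zero modes in $L^2_tL^\infty$, and the diagonalization in Section \ref{sec:lin-disp}, appear in \cite{LSWWZ25}. Weights that follow the linear growth are used in \cite{BGM17}. The running minimum in \eqref{eq:m}, with bounds like \eqref{eq:m-bounds} and \eqref{eq:m-product}, occurs in the proof of \cite[Lemma 3.1]{HLSWX26} as a comparison function for such a weight. Space-time estimates for the forced linear problem with exponential weights are central in \cite{WZ21}. The fixed point scheme and the order of the norms in \eqref{eq:E} are in the tradition of Fujita and Kato \cite{FK64} and of Chemin and Lerner \cite{CL95}.

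Apart from basic facts, the only results we use without proof are van der Corput's lemma and the tame product estimate in Sobolev spaces.

\subsection{Structure of the equations and choice of norms}
In the moving frame, \eqref{eq:pert} is the case $Z=U$, $F=-U\cdot\nabla_LU$ of the forced linear problem
\begin{equation}\label{eq:forced}
 \de_tZ-\nu\Delta_LZ+MZ+\nabla_LP=F,\qquad\nabla_L\cdot Z=0,\qquad MZ:=\big((1-\beta)Z^2,\beta Z^1,0\big).
\end{equation}
For a frequency $\xi=(k,\eta,l)\in\ZZ\times\RR\times\ZZ$, put $\eta_t:=\eta-kt$ and $\xi_t:=(k,\eta_t,l)$. Then \eqref{eq:forced} becomes
\begin{equation}\label{eq:ode}
 \de_t\widehat Z+\nu|\xi_t|^2\widehat Z+M\widehat Z+i\xi_t\widehat P=\widehat F,\qquad \xi_t\cdot\widehat Z=0.
\end{equation}
The constraint is propagated precisely when $i|\xi_t|^2\widehat P=\xi_t\cdot(\widehat F-M\widehat Z)-k\widehat Z^2$. So \eqref{eq:ode} is a linear ordinary differential equation for each $\xi\neq0$, and this defines $Z$ in terms of $Z(0)$ and $F$. The solution is real when the data are. Note that every square-integrable field with $\nabla_L\cdot Z=0$ has $\oZ^2_0=0$.

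Our weight records the smallest size that the sheared frequency has had so far:
\begin{equation}\label{eq:m}
 m(t,\xi):=\max\Big\{1,\ \min_{0\leq\tau\leq t}|\xi_\tau|\Big\}.
\end{equation}
With $s:=N+1\geq4$, we set
\[
 A(t,\xi):=\e^{\lambda t}\ang{\xi}^s\,m(t,\xi),\qquad \lambda:=\begin{cases}\nu^{1/3},&k\neq0,\\0,&k=0,\end{cases}
\]
and define
\begin{align}
 \norm{U}_E^2&:=\sum_{k,l}\int_\RR\Big(\operatorname*{ess\,sup}_{t\geq0}|A\widehat U|^2+\nu\int_0^\infty|\xi_t|^2|A\widehat U|^2\,\dd t\Big)\dd\eta,\label{eq:E}\\
 \norm{U}_X&:=\norm{U}_E+\nu^{\frac13}\norm{\tU_0}_{L^2_tW^{1,\infty}}+\nu^{-\frac16}\norm{\oU_0}_{L^\infty_tL^\infty}.\label{eq:X}
\end{align}
The real vector fields with $\nabla_L\cdot U=0$ and $\norm{U}_X<\infty$ form a Banach space $X$.

\subsection{Fixed point argument for Theorem \ref{thm:main}}
Let $\Ulin$ be the solution of \eqref{eq:forced} with $F=0$ and initial value $u(0)$. For $U,V\in X$, let $\cB(U,V)$ be the solution with $F=-U\cdot\nabla_LV$ and initial value $0$. Everything follows from the next statement.

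\begin{theorem}[Linear and bilinear bounds]\label{thm:bilinear}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation}\label{eq:linear}
 \norm{\Ulin}_X\lesssim\eps,\qquad \norm{\tU^{\rm lin}_0(t)}_{W^{2,\infty}}\lesssim(\alpha t)^{-\frac13}\e^{-\nu t}\eps.
\end{equation}
If $\norm{U}_X,\norm{V}_X\leq1$, then $Z=\cB(U,V)$ satisfies
\begin{equation}\label{eq:bilinear}
 \norm{Z}_X\lesssim\nu^{-\frac56},\qquad \norm{\tZ_0(t)}_{W^{2,\infty}}\lesssim\alpha^{-\frac13}\nu^{-\frac23}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_0$ bound the constants in Theorem \ref{thm:bilinear}, and take $c=(8C_0^2)^{-1}$. Then $U\mapsto\Ulin+\cB(U,U)$ maps the ball $\{\norm{U}_X\leq2C_0\eps\}$ into itself, with Lipschitz constant at most $4C_0^2\nu^{-5/6}\eps\leq\frac12$. Let $U$ be its fixed point. For almost every $\xi$ the function $\widehat U(\cdot,\xi)$ solves \eqref{eq:ode}, and is hence continuous. By \eqref{eq:E} and dominated convergence, $U\in C([0,\infty);H^s)$. The same is then true of $u$, which solves \eqref{eq:pert}.

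The change of frame preserves $L^2$ norms and leaves the zero modes unchanged. Thus \eqref{eq:main-energy} and \eqref{eq:main-decay} follow from $\norm{U}_E\lesssim\eps$ by Lemma \ref{lem:norm} below, and \eqref{eq:main-disp} follows from the second bounds in \eqref{eq:linear} and \eqref{eq:bilinear}.

Finally, if $U'\in C([0,T];H^N)$ is another solution, the usual $L^2$ estimate gives
\[
 \frac12\frac{\dd}{\dd t}\norm{U-U'}_{L^2}^2\leq\big(1+\norm{\nabla_LU}_{L^\infty}\big)\norm{U-U'}_{L^2}^2,
\]
and so $U'=U$.
\end{proof}

\subsubsection*{Overview of the proof of Theorem \ref{thm:bilinear}}
Section \ref{sec:linear} contains a dispersive estimate and an energy estimate for \eqref{eq:forced}, which give \eqref{eq:linear}. In Section \ref{sec:nonlinear} we bound the three terms of $\norm{Z}_X$ in turn: the simple zero modes by dispersion and Young's inequality in time, the double zero modes by the maximum principle, and the energy by product estimates. The weights in \eqref{eq:X} are chosen so that each of the three costs $\nu^{-5/6}$.

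\subsection{Additional notation}
We write $\ang{\xi}=(1+|\xi|^2)^{1/2}$, $|k,l|=(k^2+l^2)^{1/2}$ and $a_+=\max\{a,0\}$. A star denotes complex conjugation. Fourier multipliers are identified with their symbols, and time norms are taken over $[0,\infty)$. For divergence-free $U$ we have $U\cdot\nabla_LV=\nabla_L\cdot(U\otimes V)$.

Constants implicit in $\lesssim$ and $\sim$ depend only on $N$ and $b$. The positive numbers $\frac{\beta}{\beta-1}$ and $\frac{\beta-1}{\beta}$ have sum $2+B_\beta^{-1}$, and therefore
\begin{equation}\label{eq:beta}
 \frac{\beta}{\beta-1}\sim1,\qquad \frac{|\beta|}{\alpha}\sim\frac{|\beta-1|}{\alpha}\sim1,\qquad \frac1{|\beta-1|}+\frac1\alpha\lesssim1.
\end{equation}

\section{Linear analysis}\label{sec:linear}

\subsection{Dynamics of the simple zero modes}\label{sec:lin-disp}
Let $k=0$ and $l\neq0$, and let $\Pi$ be the orthogonal projection onto $\xi^\perp$. This plane has the orthonormal basis $\vec e_1$, $\vec e_\xi:=(0,l,-\eta)/|\xi|$, and a direct computation gives
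\[
 \Pi M\Pi=\frac{\alpha l}{|\xi|}J,\qquad\text{where}\quad J\vec e_1:=\frac\beta\alpha\vec e_\xi,\quad J\vec e_\xi:=\frac{1-\beta}{\alpha}\vec e_1,\quad J\xi:=0.
\]
Since $J^2=-\Pi$, applying $\Pi$ to \eqref{eq:ode} yields
\begin{equation}\label{eq:duhamel}
 \tZ_0(t)=S(t)\tZ_0(0)+\int_0^tS(t-\tau)\widetilde F_0(\tau)\,\dd\tau,\qquad S(t):=\frac12\e^{-\nu t|\xi|^2}\sum_\pm\e^{\pm i\alpha tl/|\xi|}(\Pi\pm iJ).
\end{equation}
The matrices $\Pi$ and $J$ are smooth and homogeneous of degree $0$ in $(\eta,l)\neq0$, with bounds that are uniform in $\beta$ by \eqref{eq:beta}.

\begin{lemma}\label{lem:osc}
If $|a(\sigma)|\leq\ang{\sigma}^{-2}$ and $|a'(\sigma)|\leq\ang{\sigma}^{-3}$, then for all real $y$ and $\theta\neq0$,
\[
 \Big|\int_\RR\e^{i(y\sigma+\theta/\ang{\sigma})}a(\sigma)\,\dd\sigma\Big|\lesssim|\theta|^{-\frac13}.
\]
\end{lemma}

\begin{proof}
Since $a$ is integrable, we may assume $|\theta|\geq1$. Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein} states that $|\int_I\e^{i\psi}|\leq C_j\mu^{-1/j}$ whenever $\psi$ is real and smooth on an interval $I$, with $|\psi^{(j)}|\geq\mu>0$ there for some $j\geq2$. For $\phi(\sigma)=\ang{\sigma}^{-1}$ we have
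\[
 \phi''=(2\sigma^2-1)\ang{\sigma}^{-5},\qquad\phi'''=3\sigma(3-2\sigma^2)\ang{\sigma}^{-7}.
\]
Thus $|\phi'''|\gtrsim1$ for $\frac12\leq|\sigma|\leq1$, and $|\phi''|\gtrsim\ang{\sigma}^{-3}$ elsewhere. It follows that $\Phi(r):=\int_0^r\e^{i(y\sigma+\theta\phi(\sigma))}\dd\sigma$ obeys
\[
 |\Phi(r)|\lesssim|\theta|^{-\frac13}+|\theta|^{-\frac12}\ang{r}^{\frac32}\lesssim|\theta|^{-\frac13}\ang{r}^{\frac32}.
\]
The integral in question equals $-\int\Phi a'$, which gives the claim.
\end{proof}

\begin{proposition}[Dispersive estimate]\label{prop:disp}
Let $f$ be a vector field and $G$ a matrix field, both independent of $x$ and with zero mean in $z$. Then
\[
 \norm{S(t)f}_{W^{2,\infty}}\lesssim(\alpha t)^{-\frac13}\e^{-\nu t}\norm{f}_{W^{6,1}},\qquad\norm{S(t)\nabla\cdot G}_{W^{2,\infty}}\lesssim K(t)\norm{G}_{W^{4,1}},
\]
for a function $K\geq0$ with $\int_0^\infty K\,\dd t\lesssim\alpha^{-\frac13}\nu^{-\frac23}$.
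\end{proposition}

\begin{proof}
Let $[f]_l(y)$ denote the $l$-th Fourier coefficient in $z$, and let $|\gamma|\leq2$. Then $[\de^\gamma S(t)f]_l$ is the convolution in $y$ of $[\e^{\nu t\Delta}\Delta^2f]_l$ with the kernel
\[
 \sum_\pm\int_\RR\e^{i(y\eta\pm\alpha tl/|\xi|)}a_\pm(\eta,l)\,\dd\eta,\qquad a_\pm:=\frac1{4\pi}(i\xi)^\gamma|\xi|^{-4}(\Pi\pm iJ).
\]
The symbols $a_\pm$ are homogeneous of degree $|\gamma|-4\leq-2$. We substitute $\eta=|l|\sigma$ and apply Lemma \ref{lem:osc} to the entries of $a_\pm(\sigma,\sgn l)$. This bounds the kernel by $C|l|^{-1}(\alpha t)^{-1/3}$, and hence
\[
 \norm{S(t)f}_{W^{2,\infty}}\lesssim(\alpha t)^{-\frac13}\sum_{l\neq0}|l|^{-1}\e^{-\nu tl^2}\norm{\e^{\nu t\de_y^2}[\Delta^2f]_l}_{L^1(\RR)}.
\]
The last norm is $\lesssim l^{-2}\norm{f}_{W^{6,1}}$, which proves the first estimate. If $f=\nabla\cdot G$, we put the extra $y$-derivative on the heat kernel, and the norm is $\lesssim((\nu t)^{-1/2}+|l|)\norm{G}_{W^{4,1}}$. So we may take
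\[
 K(t):=(\alpha t)^{-\frac13}\sum_{l\neq0}|l|^{-1}\big((\nu t)^{-\frac12}+|l|\big)\e^{-\nu tl^2}.
\]
By scaling, the $l$-th term has time integral $C\alpha^{-1/3}\nu^{-2/3}|l|^{-4/3}$, which is summable.
\end{proof}

\subsection{Dynamics of the weighted energy}
We first list what we need to know about $m$.

\begin{lemma}[Properties of $m$]\label{lem:m}
For $t\geq0$ and $\xi\neq0$,
\begin{gather}
 |k,l|\leq m\leq\ang{\xi},\qquad m\leq1+|\xi_t|,\qquad|\xi_t|\leq(1+t)m,\label{eq:m-bounds}\\
 m(t,\xi+\xi')\leq2\,m(t,\xi)\,m(t,\xi')\quad\text{if }k'=0,\label{eq:m-product}\\
 \frac{\de_tm}{m}=-\frac{(k\eta_t)_+}{|\xi_t|^2}.\label{eq:m-dot}
\end{gather}
Moreover $m\sim\ang{\xi}$ when $k=0$.
\end{lemma}

\begin{proof}
The last bound in \eqref{eq:m-bounds} follows from $|\xi_t|\leq|\xi_\tau|+t|k|$ for $0\leq\tau\leq t$. The other bounds there, and the final claim, are immediate. If $k'=0$, then $|(\xi+\xi')_\tau|\leq|\xi_\tau|+|\xi'|$. Thus $m(t,\xi+\xi')\leq m(t,\xi)+m(t,\xi')$, and \eqref{eq:m-product} follows because $m\geq1$.

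Both sides of \eqref{eq:m-dot} vanish if $k=0$. If $k\neq0$, then $|\xi_t|\geq1$ and $\de_t|\xi_t|=-k\eta_t/|\xi_t|$, where $k\eta_t$ is decreasing in $t$. So $m=|\xi_t|$ as long as $k\eta_t>0$, and $m$ is constant afterwards.
\end{proof}

Enhanced dissipation enters through one elementary observation. For $k\neq0$, let $\chi(t,\xi)$ be the indicator function of $\{|\eta_t|\leq2\nu^{-1/3}\}$, and let $\chi=0$ for $k=0$. Then
\begin{equation}\label{eq:chi}
 \lambda\leq\frac\nu4|\xi_t|^2+\nu^{\frac13}\chi,\qquad\int_0^\infty\nu^{\frac13}\chi\,\dd t\leq4.
\end{equation}

\begin{proposition}[Energy estimate]\label{prop:energy}
The solution of \eqref{eq:forced} satisfies
\[
 \norm{Z}_E\lesssim\norm{Z(0)}_{H^{s+1}}+\nu^{-\frac12}\norm{F}_Y,\qquad\text{where}\quad\norm{F}_Y:=\norm{|\nabla_L|^{-1}AF}_{L^2_tL^2}.
\]
\end{proposition}

\begin{proof}
We fix $\xi\neq0$ and omit the hats. Suppose first that $\rho:=|k,l|\neq0$, and put $\zeta:=lZ^1-kZ^3$. The constraint $kZ^1+lZ^3=-\eta_tZ^2$ gives
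\begin{equation}\label{eq:algebra}
 \rho^2Z^1=l\zeta-k\eta_tZ^2,\qquad\rho^2|Z|^2=|\zeta|^2+|\xi_t|^2|Z^2|^2.
\end{equation}
From \eqref{eq:ode} we obtain two identities that do not involve the pressure:
\begin{align*}
 \big(\tfrac12\de_t+\nu|\xi_t|^2\big)|Z|^2&=-\Rea\big(Z^1(Z^2)^*\big)+\Rea(F\cdot Z^*),\\
 \big(\de_t+\nu|\xi_t|^2\big)\zeta&=(\beta-1)lZ^2+lF^1-kF^3.
\end{align*}
Consider the quadratic form
\begin{equation}\label{eq:e}
 \mathcal E:=|Z|^2+\frac{|\zeta|^2}{(\beta-1)\rho^2}=\frac1{\rho^2}\Big(|\xi_t|^2|Z^2|^2+\frac\beta{\beta-1}|\zeta|^2\Big).
\end{equation}
By \eqref{eq:beta} and \eqref{eq:algebra}, $\mathcal E\sim|Z|^2$. When we differentiate the first expression for $\mathcal E$ and substitute for $Z^1$ from \eqref{eq:algebra}, the terms $\pm l\rho^{-2}\Rea(Z^2\zeta^*)$ cancel. What remains is
\[
 \big(\tfrac12\de_t+\nu|\xi_t|^2\big)\mathcal E\leq\frac{k\eta_t}{\rho^2}|Z^2|^2+C|F||Z|\leq\frac{(k\eta_t)_+}{|\xi_t|^2}\mathcal E+C|F|\mathcal E^{\frac12}.
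\]
If $\rho=0$, then $Z^2=0$, and the resulting inequality holds with $\mathcal E:=|Z|^2$.

By \eqref{eq:m-dot}, the decay of $m$ cancels the first term on the right. Hence $h:=A^2\mathcal E$ satisfies
\[
 \tfrac12\de_th+\nu|\xi_t|^2h\leq\lambda h+C|AF|h^{\frac12}.
\]
Young's inequality and \eqref{eq:chi} turn this into
\[
 \de_th+\nu|\xi_t|^2h\leq2\nu^{\frac13}\chi h+C\nu^{-1}|\xi_t|^{-2}|AF|^2.
\]
Gr\"onwall's lemma and the second bound in \eqref{eq:chi} now give
\[
 \sup_{t\geq0}h+\nu\int_0^\infty|\xi_t|^2h\,\dd t\lesssim h(0)+\nu^{-1}\int_0^\infty|\xi_t|^{-2}|AF|^2\,\dd t.
\]
We conclude by integrating in $\xi$, since $A(0,\xi)\leq\ang{\xi}^{s+1}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:linear}]
Proposition \ref{prop:energy} gives $\norm{\Ulin}_E\lesssim\eps$. The double zero mode of $\Ulin$ vanishes because $\overline u_0(0)=0$. Proposition \ref{prop:disp} gives the second bound in \eqref{eq:linear}, and hence also $\norm{\tU^{\rm lin}_0}_{L^2_tW^{1,\infty}}\lesssim\nu^{-1/6}\eps$.
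\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}
It remains to prove \eqref{eq:bilinear}. Throughout this section $\norm{U}_X,\norm{V}_X\leq1$, $F=-U\cdot\nabla_LV$ and $Z=\cB(U,V)$.

\subsection{Preliminaries}
We use the tame product estimate
\begin{equation}\label{eq:tame}
 \norm{fg}_{H^r}\lesssim\norm{f}_{L^\infty}\norm{g}_{H^r}+\norm{f}_{H^r}\norm{g}_{L^\infty},\qquad r\in\{s,s+1\}.
\end{equation}
On $\RR^3$ this is \cite[Corollary 2.86]{BCD}, and it passes to $\TT\times\RR\times\TT$ by a cutoff in $x$ and $z$. In particular $H^s$ is an algebra. The next lemma extracts the information contained in the norm $E$.

\begin{lemma}\label{lem:norm}
If $\nabla_L\cdot U=0$ and $\norm{U}_E\leq1$, then
\begin{gather}
 \norm{AU}_{L^\infty_tL^2}+\nu^{\frac16}\norm{AU_{\neq}}_{L^2_tL^2}+\nu^{\frac12}\norm{\nabla_LAU}_{L^2_tL^2}\lesssim1,\label{eq:n1}\\
 \norm{U_0}_{L^\infty_tH^{s+1}}+\nu^{\frac12}\norm{\tU_0}_{L^2_tH^{s+1}}\lesssim1,\label{eq:n2}\\
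 \nu^{\frac13}\norm{(1+t)U^2_{\neq}}_{L^2_tH^s}+\norm{(1+t)\e^{\nu^{1/3}t}U^2_{\neq}}_{L^\infty_tL^2}\lesssim1.\label{eq:n3}
\end{gather}
\end{lemma}

\begin{proof}
The first and third terms of \eqref{eq:n1} are bounded by definition. For the second, multiply the first inequality in \eqref{eq:chi} by $|A\widehat U|^2$ and integrate, first in $t$ and then in $\xi$. The bound \eqref{eq:n2} follows from \eqref{eq:n1}, because $A\sim\ang{\xi}^{s+1}$ when $k=0$, and $|\xi|\geq1$ when $l\neq0$.

For $k\neq0$, incompressibility gives $|\xi_t||\widehat U^2|\leq|k,l||\widehat U|\leq m|\widehat U|$, as in \eqref{eq:algebra}. That is,
\[
 \e^{\nu^{1/3}t}\ang{\xi}^s|\widehat U^2|\leq|\xi_t|^{-1}|A\widehat U|.
\]
The first term of \eqref{eq:n3} is now bounded using $1+t\leq\nu^{-1/3}\e^{\nu^{1/3}t}$ and $\int_\RR|\xi_t|^{-2}\dd t\leq\pi$. For the second, use $1+t\leq1+|\eta|+|\eta_t|\lesssim\ang{\xi}|\xi_t|$.
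\end{proof}

\subsection{Dispersive decay of simple zero modes}

\begin{proposition}\label{prop:simple}
We have $\sup_t\norm{\tZ_0(t)}_{W^{2,\infty}}+\nu^{\frac12}\norm{\tZ_0}_{L^2_tW^{2,\infty}}\lesssim\alpha^{-\frac13}\nu^{-\frac23}$.
\end{proposition}

\begin{proof}
We can write $\widetilde F_0=-\nabla\cdot G$, where $G$ is the simple zero mode of $U\otimes V$. The product $\oU_0\otimes\oV_0$ does not contribute to $G$. So the Leibniz rule and the Cauchy-Schwarz inequality give
\[
 \norm{G}_{W^{4,1}}\lesssim\norm{U-\oU_0}_{H^4}\norm{V}_{H^4}+\norm{U}_{H^4}\norm{V-\oV_0}_{H^4}.
\]
Since $s\geq4$, the bounds \eqref{eq:n1} and \eqref{eq:n2} show that the right side is $\lesssim1$ in $L^\infty_t$ and $\lesssim\nu^{-1/2}$ in $L^2_t$. By \eqref{eq:duhamel} and Proposition \ref{prop:disp},
\[
 \norm{\tZ_0(t)}_{W^{2,\infty}}\lesssim\int_0^tK(t-\tau)\norm{G(\tau)}_{W^{4,1}}\,\dd\tau,
\]
and Young's convolution inequality completes the proof.
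\end{proof}

\subsection{Double zero modes}

\begin{proposition}\label{prop:double}
We have $\norm{\oZ_0}_{L^\infty_tL^\infty}\lesssim\nu^{-\frac23}$.
\end{proposition}

\begin{proof}
Recall that $\oZ^2_0=\oU^2_0=0$. Averaging \eqref{eq:forced} in $x$ and $z$ therefore gives, for $j=1,3$,
\[
 (\de_t-\nu\de_y^2)\oZ^j_0=-\de_y\overline{\big(\tU^2_0\tV^j_0+U^2_{\neq}V^j_{\neq}\big)}_0.
\]
The heat semigroup is a contraction on $L^\infty$, and $H^s\subset W^{1,\infty}$. By \eqref{eq:X} and \eqref{eq:n1},
\[
 \norm{\oZ_0}_{L^\infty_tL^\infty}\lesssim\norm{\tU_0}_{L^2_tW^{1,\infty}}\norm{\tV_0}_{L^2_tW^{1,\infty}}+\norm{U_{\neq}}_{L^2_tH^s}\norm{V_{\neq}}_{L^2_tH^s}\lesssim\nu^{-\frac23}+\nu^{-\frac13}.\qedhere
\]
\end{proof}

\subsection{The energy}

\begin{proposition}\label{prop:force}
We have $\norm{F}_Y\lesssim\nu^{-\frac13}$.
\end{proposition}

\begin{proof}
Each mode of $U$ is divergence-free, and $\oU_0\cdot\nabla_L\oV_0=0$. Hence $-F=\nabla_L\cdot(G_1+G_2+G_3)$ with
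\[
 G_1:=\tU_0\otimes V_0+\oU_0\otimes\tV_0,\qquad G_2:=U_0\otimes V_{\neq}+U_{\neq}\otimes V_0,\qquad G_3:=U_{\neq}\otimes V_{\neq}.
\]
For the first two terms we use $\norm{\nabla_L\cdot G}_Y\leq\norm{AG}_{L^2_tL^2}$.

\medskip
\noindent$\bullet$ \emph{Two zero modes.} Here $k=0$, so $A\sim\ang{\xi}^{s+1}$. By \eqref{eq:tame},
\[
 \norm{G_1}_{H^{s+1}}\lesssim\norm{\tU_0}_{L^\infty}\norm{V_0}_{H^{s+1}}+\norm{\oU_0}_{L^\infty}\norm{\tV_0}_{H^{s+1}}+(U\leftrightarrow V),
\]
where $(U\leftrightarrow V)$ stands for the same two terms with $U$ and $V$ exchanged. Then \eqref{eq:X} and \eqref{eq:n2} give
\[
 \norm{AG_1}_{L^2_tL^2}\lesssim\nu^{-\frac13}\cdot1+\nu^{\frac16}\cdot\nu^{-\frac12}\lesssim\nu^{-\frac13}.
\]

\medskip
\noindent$\bullet$ \emph{One zero mode.} By \eqref{eq:m-product}, $m|\widehat{f_0g_{\neq}}|\lesssim(m|\widehat f_0|)*(m|\widehat g_{\neq}|)$. The algebra property of $H^s$ yields $\norm{A(f_0g_{\neq})}_{L^2}\lesssim\norm{Af_0}_{L^2}\norm{Ag_{\neq}}_{L^2}$, with the exponential weight carried by $g_{\neq}$. By \eqref{eq:n1},
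\[
 \norm{AG_2}_{L^2_tL^2}\lesssim\norm{AU_0}_{L^\infty_tL^2}\norm{AV_{\neq}}_{L^2_tL^2}+(U\leftrightarrow V)\lesssim\nu^{-\frac16}.
\]

\medskip
\noindent$\bullet$ \emph{Two nonzero modes.} Put $F_3:=\nabla_L\cdot G_3=U_{\neq}\cdot\nabla_LV_{\neq}$. Since $m\leq1+|\xi_t|$, we have $|\xi_t|^{-1}m|\widehat F_3|\leq|\widehat G_3|+|\widehat F_3|$. By \eqref{eq:m-bounds}, the symbols of $1$, $\de_x$ and $\de_z$ are at most $m$ in modulus, and that of $\de_y^L$ is at most $(1+t)m$. In $F_3$ the derivative $\de^L_y$ is paired with $U^2_{\neq}$. So the algebra property gives
\[
 \norm{G_3}_{H^s}+\norm{F_3}_{H^s}\lesssim\big(\norm{U_{\neq}}_{H^s}+(1+t)\norm{U^2_{\neq}}_{H^s}\big)\norm{mV_{\neq}}_{H^s}.
\]
The last factor is $\lesssim\e^{-\nu^{1/3}t}$ by \eqref{eq:n1}, which absorbs the weight $\e^{\lambda t}$. By \eqref{eq:n1} and \eqref{eq:n3},
\[
 \norm{F_3}_Y\lesssim\norm{U_{\neq}}_{L^2_tH^s}+\norm{(1+t)U^2_{\neq}}_{L^2_tH^s}\lesssim\nu^{-\frac16}+\nu^{-\frac13}.\qedhere
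\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:bilinear}]
The second bound is part of Proposition \ref{prop:simple}. For the first, we estimate $\norm{Z}_E$ by Propositions \ref{prop:energy} and \ref{prop:force}, and the other two terms of \eqref{eq:X} by Propositions \ref{prop:simple} and \ref{prop:double}. Since $\alpha^{-1}\lesssim1$,
\[
 \norm{Z}_X\lesssim\nu^{-\frac12}\cdot\nu^{-\frac13}+\nu^{\frac13}\cdot\nu^{-\frac76}+\nu^{-\frac16}\cdot\nu^{-\frac23}=3\nu^{-\frac56}.
\]
This proves Theorem \ref{thm:bilinear}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BGM17} J. Bedrossian, P. Germain and N. Masmoudi, \emph{On the stability threshold for the 3D Couette flow in Sobolev regularity}, Ann. of Math. (2) \textbf{185} (2017), 541--608.

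\bibitem{CL95} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{CZDZW24} M. Coti Zelati, A. Del Zotto and K. Widmayer, \emph{Stability of viscous three-dimensional stratified Couette flow via dispersion and mixing}, arXiv:2402.15312 (2024).

\bibitem{CZDZW25} M. Coti Zelati, A. Del Zotto and K. Widmayer, \emph{On the stability of viscous three-dimensional rotating Couette flow}, arXiv:2501.17735 (2025).

\bibitem{FK64} H. Fujita and T. Kato, \emph{On the Navier-Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{HLSWX26} W. Huang, Z. Luo, Y. Sun, J. Wu and X. Xu, \emph{Stability for 3D rotating Boussinesq equations near the Couette flow and stratified temperature}, arXiv:2611.00964 (2026).

\bibitem{HSX24} W. Huang, Y. Sun and X. Xu, \emph{On the Sobolev stability threshold for 3D Navier-Stokes equations with rotation near the Couette flow}, arXiv:2409.05104 (2024).

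\bibitem{LSWWZ25} M. Li, C. Sun, C. Wang, D. Wei and Z. Zhang, \emph{Transition threshold for the Navier-Stokes-Coriolis system at high Reynolds numbers}, arXiv:2511.21294 (2025).

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{WZ21} D. Wei and Z. Zhang, \emph{Transition threshold for the 3D Couette flow in Sobolev space}, Comm. Pure Appl. Math. \textbf{74} (2021), 2398--2479.

\end{thebibliography}

\end{document}
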